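\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand\Z{{\mathbb Z}}
\newcommand\K{{\mathbb K}}
\newcommand\F{{\mathbb F}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}

\begin{document}
\title[Moore's and Myhill's theorems on graphs]{Amenable graphs are
  characterized by Moore's theorem, but not by Myhill's}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
  On a group, each half of the Garden-of-Eden theorem is equivalent to
  amenability. We show that on vertex-transitive graphs the two halves
  are inequivalent. Moore's theorem holds precisely on the amenable
  graphs, while Myhill's theorem holds even on a Cayley graph of an
  infinite group with property~(T).

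  A non-amenable graph can satisfy Myhill's theorem only if its vertex
  stabilizers have exponentially large orbits. For lamplighter graphs
  over trees we find the threshold at which the theorem starts to hold.
\end{abstract}
\maketitle

\section{Introduction}
\begin{defn}
  A \emph{homogeneous graph} is a pair $(X,\Gamma)$, with $X$ an
  infinite, connected, locally finite graph and $\Gamma$ a group acting
  on $X$ by automorphisms, transitively on vertices. A \emph{cellular
  automaton} on $(X,\Gamma)$, with finite state set $Q$ and radius $R$,
  is a $\Gamma$-equivariant map $\Theta:Q^X\to Q^X$ such that
  $\Theta(\phi)(x)$ depends only on the restriction of $\phi$ to the
  ball $B(x,R)$. The automata on $(X,\Aut X)$ are called
  \emph{isotropic}.
\end{defn}
We identify $X$ with its set of vertices, or \emph{cells}, and call the
elements of $Q^X$ \emph{configurations}. If $X$ is a Cayley graph of
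$\Gamma$, we recover the usual automata on the group $\Gamma$, whose
cells can read the generator written on each edge. The cells of an
isotropic automaton see only the graph and the states. Conway's Game of
Life is isotropic, as is every rule that counts the neighbours in each
state.

A \emph{Garden of Eden} (GOE) is a map $Y\to Q$, with $Y\subset X$
finite, that is not the restriction of any $\Theta(\phi)$. By
compactness, GOE exist exactly when $\Theta$ is not surjective. We say
that $\Theta$ has \emph{mutually erasable patterns} (MEP) if it takes the
same value on two distinct configurations that agree outside a finite
set. \emph{Moore's theorem holds} on $(X,\Gamma)$ if every automaton with
MEP has GOE, and \emph{Myhill's theorem holds} if every automaton with
GOE has MEP.

Write $F^{+R}$ for the $R$-neighbourhood of $F\subset X$, and $\beta(R)$
for the cardinality of a ball of radius $R$. Set
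\[h(X)=\inf\{\#F^{+1}/\#F:\ F\subset X\text{ finite and non-empty}\}.\]
The graph $X$ is \emph{amenable} if $h(X)=1$.

Moore and Myhill~\cite{moore,myhill} proved their theorems on Euclidean
lattices, and Schupp~\cite{schupp} asked for their exact range of
validity. For groups the answer is known. Both theorems hold on amenable
groups, by Ceccherini-Silberstein, Mach\`\i\ and Scarabotti~\cite{cms}.
On non-amenable groups, Moore's theorem fails by
Bartholdi~\cite{bartholdi}, and Myhill's theorem fails by Bartholdi and
Kielak~\cite{bk}.

The positive results extend to amenable spaces more general than groups;
see Gromov~\cite[\S8]{gromov} and Wacker~\cite{wacker}. The question of
how far the converse extends beyond groups is raised, for $G$-sets,
in~\cite[\S4.1]{bartholdi}. We study it on homogeneous graphs, and return
to $G$-sets in~\S\ref{ss:gsets}. For Moore's theorem the answer is the
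expected one:

\begin{thm}\label{thm:moore}
  For a homogeneous graph $(X,\Gamma)$, the following are equivalent:
  \begin{enumerate}
  \item the graph $X$ is amenable;
  \item Moore's and Myhill's theorems both hold on $(X,\Gamma)$;
  \item Moore's theorem holds on $(X,\Gamma)$;
  \item every isotropic automaton of radius $1$ that has MEP also has GOE.
  \end{enumerate}
\end{thm}

Our main result is that the converse to Myhill's theorem does not
survive, even on graphs that are very far from amenable.

\begin{thm}\label{thm:myhill}
  There is an infinite, finitely generated group with Kazhdan's
  property~\textup{(T)}, and a Cayley graph of it, on which every
  isotropic automaton that has GOE also has MEP.

  The same holds on the Diestel-Leader graphs $DL(p,q)$ for all
  $p,q\ge2$; these are non-amenable when $p\neq q$.
\end{thm}
There is no restriction here on the radius or on the number of states.
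The idea is to run Myhill's count on configurations that are invariant
under a well-chosen subgroup. This subgroup fixes many balls pointwise,
but has very few orbits on the boundary of a set containing them.

Such an argument needs a lot of symmetry, and the next result shows that
symmetry is indispensable. Let $\omega(R)$ be the largest cardinality of
an orbit of the stabilizer $\Gamma_x$ on $B(x,R)$.

\begin{thm}\label{thm:converse}
  If $\liminf_{R\to\infty}\omega(R)^{2/R}<h(X)$, then some automaton on
  $(X,\Gamma)$ has GOE but no MEP.

  In particular, if vertex stabilizers are finite, or more generally if
  $\omega$ grows subexponentially, then Myhill's theorem holds on
  $(X,\Gamma)$ if and only if $X$ is amenable.
\end{thm}
The case of trivial stabilizers is the theorem of~\cite{bk}, where the
automata are linear. Ours are not, and cannot be: with stabilizers of
order $2$, there already are non-amenable graphs on which both theorems
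hold for all linear automata in odd characteristic
(Proposition~\ref{prop:linear}).

The competition between symmetry and expansion is visible within a single
family. Let $T$ be the Cayley tree of the free group $F_r$, and let $S$
consist of the $r$ generators and their inverses. The \emph{lamplighter
graph} $X_{p,r}$ has as vertices the pairs $(\lambda,f)$, with
$\lambda\in F_r$ and $f$ a finitely supported $\Z/p$-valued function on
the edges of $T$. For $s\in S$, an edge labeled $s$ leads from
$(\lambda,f)$ to $(\lambda s,f')$ whenever $f$ and $f'$ agree away from
the edge $\{\lambda,\lambda s\}$. This is a Cayley graph of the
non-amenable group $(\Z/p)^r\wr F_r$.

\begin{thm}\label{thm:threshold}
  Let $p,r\ge2$, and let $\Gamma$ be the group of label-preserving
  automorphisms of $X_{p,r}$. Myhill's theorem holds on
  $(X_{p,r},\Gamma)$ if $p>2r-1$, and fails if $p<2r-1$.
\end{thm}

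By Leemann and de la Salle~\cite{ls}, every finitely generated group has
a Cayley graph whose automorphism group has finite vertex stabilizers.
Theorems~\ref{thm:moore}--\ref{thm:converse} therefore show that, for
isotropic automata on a Cayley graph, the validity of Moore's theorem
depends only on the group, while that of Myhill's theorem can depend on
the generating set.

\section{Proof of Theorem~\ref{thm:moore}}
The implications $(2)\Rightarrow(3)\Rightarrow(4)$ are trivial. The
implication $(1)\Rightarrow(2)$ is the classical counting argument,
see~\cite{cms,gromov}. We go through it because we shall need the
following equivariant form of Myhill's half.

\begin{lem}\label{lem:count}
  Suppose that for all $R\ge1$ and $\epsilon>0$ there are a subgroup
  $H\le\Gamma$, a finite $H$-invariant set $F\subset X$, and $b\ge1$
  disjoint balls of radius $R$ contained in $F$, such that
  \begin{enumerate}
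  \item[(a)] the union of these balls meets each $H$-orbit at most once;
  \item[(b)] $F^{+R}\setminus F$ consists of at most $\epsilon b$ orbits
    of $H$.
  \end{enumerate}
  Then Myhill's theorem holds on $(X,\Gamma)$.
\end{lem}
\begin{proof}
  Let $\Theta$ have GOE, and set $q=\#Q\ge2$. Choose $R$ so large that
  $\Theta$ has radius $R$ and that some ball of radius $R$ carries a GOE.
  By transitivity, every ball of radius $R$ carries one. Choose
  $\epsilon>0$ with $q^\epsilon(1-q^{-\beta(R)})<1$, and take $H,F,b$ as
  in the statement. Let $a$ be the number of $H$-orbits in $F$.

  Fix $q_0\in Q$, and consider the $q^a$ configurations that are
  $H$-invariant and equal to $q_0$ outside $F$. Their images are
  $H$-invariant, coincide outside $F^{+R}$, and avoid a given pattern on
  each of the $b$ balls. By (a) and (b), the number of images is at most
  \[q^{a+\epsilon b}\big(1-q^{-\beta(R)}\big)^b<q^a.\]
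  Two of our configurations therefore have the same image.
\end{proof}

\subsection{Amenable graphs}
Assume $h(X)=1$. Since
$\#(E^{+r}\setminus E)\le\beta(r)\#(E^{+1}\setminus E)$, there are, for
every $r$, finite sets $E$ with $\#E^{+r}/\#E$ arbitrarily close to $1$.
Every finite set $E$ contains the centres of at least $\#E/\beta(2r)$
disjoint balls of radius $r$. Myhill's theorem follows from
Lemma~\ref{lem:count}, with $H$ trivial and $F=E^{+R}$.

Next let $\Theta$ have radius $R$ and $q$ states, and let
$\phi_1\ne\phi_2$ agree outside a finite set $D$ and have the same image.
Take a ball $B\supseteq D^{+2R}$, of radius $r\ge R$. In any
configuration, an occurrence of $\phi_1|_B$ may be replaced by
$\phi_2|_B$ without changing the image; the same goes for the
$\Gamma$-translates of these patterns. Choose $b\ge\#E/\beta(2r)$
disjoint translates $g_iB$ centred in $E$. Every configuration in the
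image of $\Theta$ has a preimage that differs from $g_i\phi_1$ on $g_iB$
for all $i$. The image of $\Theta$ thus has at most
\[q^{\#E^{+r}}\big(1-q^{-\beta(r)}\big)^b\]
restrictions to $E$. For suitable $E$ this is less than $q^{\#E}$, so
$\Theta$ has GOE.

\subsection{Non-amenable graphs}\label{ss:letters}
Assume $h(X)>1$. We follow~\cite{bartholdi} in storing the output of a
cell in its neighbours by means of a matching. Since edges carry no
labels, we let the configuration itself give names to the cells.

Choose integers $m>n\ge1$ with $m/n\le h(X)$, and write
$[m]=\{1,\dots,m\}$. Then $m\#F\le n\#F^{+1}$ for all finite $F$. By
Hall's marriage theorem for locally finite graphs, there is an injection
\[\iota:X\times[m]\to X\times[n]\quad\text{with}\quad
\iota(x,i)\in B(x,1)\times[n].\]
Let $C$ be a set of $\beta(2)$ \emph{names}, let $P$ be a finite abelian
group, and call the elements of $C\times[m]\times P$ \emph{letters}. A
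state consists of a name, $n$ slots holding one letter each, and a bit:
\[Q=C\times(C\times[m]\times P)^n\times\{0,1\}.\]
Since $m>n$, we may take $P$ so large that there is a surjection
$\pi:P^m\to Q$. If the cell $x$ has name $c$ in $\phi$, set
$\Theta(\phi)(x)=\pi(a_1,\dots,a_m)$, where $a_i$ is the sum of the
elements of the set
\[\{a\in P:\text{some cell of $B(x,1)$ holds the letter }(c,i,a)\}.\]
This automaton is isotropic and has radius $1$. It ignores the last bit,
so it has MEP.

To see that it has no GOE, let $\psi\in Q^X$ be given. Name the cells
greedily, so that distinct cells at distance at most $2$ have distinct
names. For each cell $x$, with name $c$, write
$\psi(x)=\pi(a_1,\dots,a_m)$, and put the letter $(c,i,a_i)$ in the slot
$\iota(x,i)$. Fill the unused slots with letters whose last entry is $0$.
A letter placed on behalf of $x$ is seen only by cells of $B(x,2)$, and
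among them only $x$ has name $c$. The resulting configuration is
therefore mapped to $\psi$. This proves $(4)\Rightarrow(1)$.

\section{Proof of Theorem~\ref{thm:myhill}}\label{s:myhill}
Let $\Lambda$ be an infinite group with a finite symmetric generating set
$S\not\ni1$, and word length $|\cdot|$. Let $\Lambda$ act by
automorphisms on an abelian group $M$, and let $U\le M$ be a subgroup
such that
\begin{equation}\label{eq:setting}
  [U:U\cap\lambda U]<\infty\text{ for all }\lambda\in\Lambda,
  \qquad\text{and}\qquad M=\sum_{\lambda\in\Lambda}\lambda U.
\end{equation}
Define a graph $X=X(\Lambda,M,U)$ as follows. Its vertices are the pairs
$(\lambda,A)$, with $\lambda\in\Lambda$ and $A$ a coset of $\lambda U$ in
$M$; such a vertex lies \emph{over} $\lambda$. Join $(\lambda,A)$ to
$(\lambda s,A')$ whenever $s\in S$ and $A\cap A'\ne\emptyset$. The group
$\Gamma=M\rtimes\Lambda$ acts transitively on $X$, by
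\[(m,\mu)\cdot(\lambda,A)=(\mu\lambda,m+\mu A).\]
The first condition in~\eqref{eq:setting} says that the subgroups
$\lambda U$ are pairwise commensurable, so $X$ is locally finite. The
component of $(1,U)$ contains all $(\lambda,\lambda U)$, so its
stabilizer contains $\Lambda$ and all the $\lambda U$. By the second
condition, $X$ is connected.

If $M=V\oplus U$ for a $\Lambda$-invariant subgroup $V$, then
$V\rtimes\Lambda$ acts simply transitively on $X$. In that case
$V\rtimes\Lambda$ is finitely generated, and $X$ is one of its Cayley
graphs.

\begin{prop}\label{prop:sum}
  Myhill's theorem holds on $(X,M\rtimes\Lambda)$, and hence for
  isotropic automata on $X$, as soon as
  \begin{equation}\label{eq:sum}
    \sum_{\lambda\in\Lambda}\frac1{[\lambda U:\lambda U\cap U]}<\infty.
  \end{equation}
\end{prop}
\begin{proof}
  We check the hypothesis of Lemma~\ref{lem:count}. Given $R$, set
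  \[H=\bigcap_{|\lambda|\le R}\lambda U.\]
  This subgroup has finite index in $U$, and fixes every vertex over a
  $\lambda$ with $|\lambda|\le R$. For $k\ge R$, set
  \[N=\sum_{|\lambda|\le k+R}\lambda U,\qquad
  F=\{(\lambda,A)\in X:|\lambda|\le k,\ A\subseteq N\}.\]
  Each $\lambda U$ has finite image in the abelian group $M/H$, so
  $[N:H]$ is finite. Hence $F$ is finite, and it is clearly
  $H$-invariant.

  If $(\lambda',A')$ is adjacent to $(\lambda,A)$, with $A\subseteq N$
  and $|\lambda'|\le k+R$, then $A'$ meets $N$ and is a coset of a
  subgroup of $N$, so $A'\subseteq N$. By induction along paths,
  \begin{equation}\label{eq:nbhd}
    F^{+R}\subseteq\{(\lambda,A):|\lambda|\le k+R,\ A\subseteq N\},
  \end{equation}
  and the balls of radius $R$ centred at the $[N:U]$ vertices of $F$ over
  $1$ are contained in $F$. These balls are fixed pointwise by $H$. We
  may choose $b\ge[N:U]/\beta(2R)$ of them that are disjoint, and they
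  satisfy~(a).

  By~\eqref{eq:nbhd}, the set $F^{+R}\setminus F$ lies over elements
  $\lambda$ with $k<|\lambda|\le k+R$. Over such a $\lambda$, the number
  of its $H$-orbits is at most
  \[[N:H+\lambda U]=\frac{[N:H]}{[\lambda U:\lambda U\cap H]}
  \le\frac{[N:U]\,[U:H]}{[\lambda U:\lambda U\cap U]}.\]
  The total number of $H$-orbits in $F^{+R}\setminus F$ is thus at most
  \[b\cdot\beta(2R)\,[U:H]\sum_{|\lambda|>k}
  \frac1{[\lambda U:\lambda U\cap U]}.\]
  Since $H$ does not depend on $k$, condition (b) holds for large $k$.
\end{proof}

\subsection{A group with property (T)}
Consider the local field $\Bbbk=\F_2((t^{-1}))$. We use the following
standard facts, see~\cite[Chapters~1 and~2]{bhv}. The groups
$\SL_3(\Bbbk)$ and $\Bbbk^3\rtimes\SL_3(\Bbbk)$ have property~(T). So do
their lattices $\SL_3(\F_2[t])$ and $\F_2[t]^3\rtimes\SL_3(\F_2[t])$,
which are therefore finitely generated. A countable group has~(T) if and
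only if all its affine isometric actions on Hilbert spaces have bounded
orbits.

Let $\Lambda=\SL_3(\F_2[t])$ act by left multiplication on the group $M$
of $3\times10$ matrices over $\Bbbk$. Let $U$ consist of the matrices
with entries in $t^{-1}\F_2[[t^{-1}]]$, and $V$ of those with entries in
$\F_2[t]$. Then $V$ is $\Lambda$-invariant and $M=V\oplus U$.

The subgroups $\lambda U$ are compact and open in $M$, hence
commensurable. For $f\in\F_2[t]$ and $i\neq j$, the elementary matrix
$1+tfE_{ij}$ maps the column $t^{-1}e_j$ to $t^{-1}e_j+fe_i$. Therefore
$\sum\lambda U$ contains $V$, and~\eqref{eq:setting} holds. So $X$ is a
Cayley graph of $G=V\rtimes\Lambda$.

As a set, $G$ is the product of ten subgroups isomorphic to
$\F_2[t]^3\rtimes\Lambda$, one for each column. In any affine isometric
action on a Hilbert space each of them has bounded orbits, and so $G$ has
too. Hence $G$ has property~(T).

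It remains to check~\eqref{eq:sum}. Let $D$ be the largest degree of an
entry of $\lambda\in\Lambda$, attained in column $i$. The vectors
$\lambda(t^{-j}e_i)$, for $j=1,\dots,D$, have the distinct non-negative
degrees $D-j$. They are therefore $\F_2$-independent modulo vectors of
negative degree. Placing them in each of the ten columns gives
\[[\lambda U:\lambda U\cap U]=[\lambda U+U:U]\ge2^{10D}.\]
At most $2^{9(D+1)}$ matrices $\lambda$ have a given $D$, so the sum
in~\eqref{eq:sum} is at most $\sum_{D\ge0}2^{9-D}<\infty$.

\subsection{Diestel-Leader graphs}
Let $\Lambda=\Z$, with $S=\{\pm1\}$, act by shifting on
\[M=\bigoplus_{i\in\Z}\Z/p\oplus\bigoplus_{i\in\Z}\Z/q,\qquad
\text{and take}\qquad
U=\bigoplus_{i\ge0}\Z/p\oplus\bigoplus_{i<0}\Z/q.\]
Condition~\eqref{eq:setting} is clear. A vertex over $\lambda$ is a pair
of finitely supported sequences, $(a_i)_{i<\lambda}$ in $\Z/p$ and
$(b_i)_{i\ge\lambda}$ in $\Z/q$. Moving to $\lambda+1$ deletes
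$b_\lambda$ and appends an arbitrary $a_\lambda$. This is the graph
$DL(p,q)$ of~\cite{dl}, as described in~\cite{woess}.

Each vertex has $p$ neighbours one level up and $q$ one level down, so
counting edges gives $h(X)\ge\max(p/q,q/p)$. The index
$[\lambda U:\lambda U\cap U]$ is $q^{\lambda}$ for $\lambda\ge0$ and
$p^{-\lambda}$ for $\lambda\le0$, so~\eqref{eq:sum} holds.

\section{Proof of Theorem~\ref{thm:converse}}
Each cell will publish a short digest of the states around it. The
obstacle is that a cell $y$ cannot tell apart the cells in an orbit of
$\Gamma_y$. We first show that it can order them, up to ties that do no
harm, at a cost which does not depend on the number of states.

\begin{lem}\label{lem:colour}
  Let $R\ge1$ and $C=\{1,\dots,\beta(2R)\}$. For every finite set $Q$
  there is an $\Aut X$-equivariant map $\kappa:Q^X\to C^X$ of finite
  radius such that, for all cells $x,x'$ at distance at most $2R$,
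  \[\kappa(\phi)(x)=\kappa(\phi)(x')\quad\Longrightarrow\quad
  \phi(x)=\phi(x').\]
\end{lem}
\begin{proof}
  Order $Q$ totally, and define the colour $\kappa(\phi)(x)$ by induction
  on $\phi(x)$: it is the least element of $C$ that is not the colour of
  a cell $x'\in B(x,2R)$ with $\phi(x')<\phi(x)$. There are fewer than
  $\#C$ such cells, so the colour exists. It depends only on the
  restriction of $\phi$ to $B(x,2R\,\#Q)$. Cells at distance at most $2R$
  with different states receive different colours.
\end{proof}

The next lemma, and the averaging argument in~\S\ref{ss:nomep}, are
variants of those in~\cite[\S2]{bk}.

\begin{lem}\label{lem:slots}
  Let $d\ge1$ and $L=\lceil\log_2d\rceil$. There is a non-empty finite
  family $(I_\sigma)_{\sigma\in\Sigma}$ of subsets of $[d]$ such that,
  whenever $i\in J\subseteq[d]$,
  \[\#\{\sigma\in\Sigma:I_\sigma\cap J=\{i\}\}\ge
  \frac{\#\Sigma}{6(L+1)\#J}.\]
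\end{lem}
\begin{proof}
  Take $\Sigma=\{0,\dots,L\}\times[2^L]^d$ and
  $I_{(\ell,w)}=\{i:w_i\le2^{L-\ell}\}$. For fixed $\ell$ and uniformly
  random $w$, the elements of $[d]$ belong to $I_{(\ell,w)}$
  independently, with probability $2^{-\ell}$. Set $j=\#J$ and
  $\ell=\lceil\log_2j\rceil$. The probability that
  $I_{(\ell,w)}\cap J=\{i\}$ is $1$ if $j=1$, and is otherwise
  \[2^{-\ell}(1-2^{-\ell})^{j-1}\ge\frac1{2j}\Big(1-\frac1j\Big)^{j-1}
  \ge\frac1{2ej}>\frac1{6j}.\qedhere\]
\end{proof}

For a radius $R$, let $\Omega_1,\dots,\Omega_d$ be the orbits of $\Gamma$
on ordered pairs of cells at distance at most $R$, and write
$\omega=\omega(R)$. The sets $\Omega_i(y)=\{x:(y,x)\in\Omega_i\}$ are the
orbits of $\Gamma_y$ on $B(y,R)$, so $\#\Omega_i(y)\le\omega$. For the
same reason, given $x$ and $i$, at most $\omega$ cells $y$ satisfy
$(y,x)\in\Omega_i$.

Since $d\le\beta(R)\le\beta(1)^R$, the number $L=\lceil\log_2d\rceil$
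grows at most linearly with $R$. By hypothesis we may therefore fix $R$
such that
\begin{equation}\label{eq:R}
  6(L+1)\,\omega^2<h(X)^R.
\end{equation}
Take $C$ and $(I_\sigma)_{\sigma\in\Sigma}$ from the two lemmas. Let $\K$
be a finite field with $\#\K>\#C$, containing distinct elements
$z_{i,\sigma}$ for $i\in[d]$ and $\sigma\in\Sigma$. The state set is
\[Q=\{\text{polynomials over $\K$ of degree at most }\omega\#\Sigma\}.\]
Let $\kappa:Q^X\to C^X$ be given by Lemma~\ref{lem:colour}.

Given $\phi\in Q^X$ and a cell $y$, list each $\Omega_i(y)$ as
$x_{i,1}(y),x_{i,2}(y),\dots$ in order of non-decreasing colour
$\kappa(\phi)$. For $\sigma\in\Sigma$ and $a\in[\omega]$, set
\begin{equation}\label{eq:digest}
  \Psi_{\sigma,a}(\phi)(y)=\sum_{i\in I_\sigma,\ a\le\#\Omega_i(y)}
  \phi\big(x_{i,a}(y)\big)(z_{i,\sigma})\in\K.
\end{equation}
Cells of $B(y,R)$ with the same colour have the same state,
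so~\eqref{eq:digest} does not depend on how ties were broken. Hence
$\Psi_{\sigma,a}$ is $\Gamma$-equivariant, and it has finite radius.

\subsection{$\Theta$ has GOE}
The set $C\times\K^{\Sigma\times[\omega]}$ has fewer elements than $Q$.
Identify it with a proper subset of $Q$, and define
\[\Theta(\phi)(y)=\Big(\kappa(\phi)(y),\
\big(\Psi_{\sigma,a}(\phi)(y)\big)_{\sigma,a}\Big).\]
This is an automaton on $(X,\Gamma)$, and some state never occurs in its
image.

\subsection{$\Theta$ has no MEP}\label{ss:nomep}
Suppose that $\Theta(\phi)=\Theta(\phi')$, and that $\delta=\phi-\phi'$
has finite, non-empty support $F$. Then $\kappa(\phi)=\kappa(\phi')$, so
we may use the same lists $x_{i,a}(y)$ for both configurations. Set
\[J(y,a)=\{i\in[d]:x_{i,a}(y)\text{ is defined and belongs to }F\}.\]

Consider $x\in F$ and $y\in B(x,R)$. There is a unique pair $(i,a)$ with
$x=x_{i,a}(y)$; set $w(x,y)=1/\#J(y,a)$. If
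$I_\sigma\cap J(y,a)=\{i\}$, the equality
$\Psi_{\sigma,a}(\phi)(y)=\Psi_{\sigma,a}(\phi')(y)$ reads
$\delta(x)(z_{i,\sigma})=0$. By Lemma~\ref{lem:slots}, the polynomial
$\delta(x)$ thus has at least $w(x,y)\#\Sigma/(6(L+1))$ roots in
$\{z_{i,\sigma}:\sigma\in\Sigma\}$.

Keep $x$ fixed and sum over $y$. Each $i$ arises from at most $\omega$
cells $y$, so each root is counted at most $\omega$ times. Since
$\delta(x)\ne0$ has at most $\omega\#\Sigma$ roots, we get
\[\sum_{y\in B(x,R)}w(x,y)\le6(L+1)\,\omega^2.\]
Now sum over $x\in F$. Each pair $(y,a)$ with $J(y,a)\ne\emptyset$
contributes exactly $1$ to the left-hand side, and each $y\in F^{+R}$
occurs in such a pair. Therefore
\[h(X)^R\#F\le\#F^{+R}\le6(L+1)\,\omega^2\#F,\]
contradicting~\eqref{eq:R}. This proves the first assertion of
Theorem~\ref{thm:converse}. The second follows from it and from
Theorem~\ref{thm:moore}.

\section{Proof of Theorem~\ref{thm:threshold}}
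\subsection{The case $p>2r-1$}
Let $M$ be the group of finitely supported $\Z/p$-valued functions on the
\emph{oriented} edges of $T$. Let $U$ consist of those supported on edges
pointing towards $1$, and $V$ of those invariant under reversal of edges.
Then $\lambda U$ consists of the functions supported on edges pointing
towards $\lambda$. So~\eqref{eq:setting} holds for $\Lambda=F_r$, and
\[[\lambda U:\lambda U\cap U]=p^{|\lambda|}.\]

A coset of $\lambda U$ is determined by its values on the edges pointing
away from $\lambda$, that is, by a function on unoriented edges. A coset
of $\lambda U$ meets a coset of $\lambda sU$ exactly when the two
functions agree away from $\{\lambda,\lambda s\}$. Thus
$X(F_r,M,U)=X_{p,r}$, and $M\rtimes F_r$ acts preserving labels. Since
$M=V\oplus U$, this is indeed a Cayley graph of
$V\rtimes F_r=(\Z/p)^r\wr F_r$.

There are $2r(2r-1)^{k-1}$ elements of length $k\ge1$ in $F_r$,
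so~\eqref{eq:sum} holds when $p>2r-1$, and Proposition~\ref{prop:sum}
applies.

\subsection{The case $p<2r-1$}
Take $C$ from Lemma~\ref{lem:colour} with $R=1$. Let $\K$ be a finite
field with $\#\K>\#C$, containing distinct elements $z_s$ for $s\in S$.
Let $Q$ be the set of polynomials over $\K$ of degree at most $2r-2$, and
let $\kappa$ be the corresponding colouring. Given $\phi$, a cell $y$ and
$s\in S$, list the endpoints of the $s$-labeled edges leaving $y$ as
$x_{s,1}(y),\dots,x_{s,p}(y)$, in order of non-decreasing colour. Set
\[\Theta(\phi)(y)=\bigg(\kappa(\phi)(y),\
\Big(\sum_{s\in S}\phi\big(x_{s,a}(y)\big)(z_s)\Big)_{a\in[p]}\bigg)
\in C\times\K^p.\]
As before, ties do not matter. Since $p+1\le2r-1$, we may identify
$C\times\K^p$ with a proper subset of $Q$. Then $\Theta$ is an automaton
on $(X_{p,r},\Gamma)$ with GOE.

Suppose that $\Theta(\phi)=\Theta(\phi')$, and that $\delta=\phi-\phi'$
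has finite, non-empty support $F$. Again we use the same lists for both
configurations. Choose $x\in F$ over an element $\mu\in F_r$ of maximal
length. For at least $2r-1$ elements $s\in S$ we have
$|\mu s^{-1}|=|\mu|+1$. For each of them take a neighbour $y$ of $x$ over
$\mu s^{-1}$, so that $x=x_{s,a}(y)$ for some $a$. The cells
$x_{s',a}(y)$ with $s'\ne s$ lie over elements of length $|\mu|+2$, hence
outside $F$. Comparing the outputs at $y$ gives $\delta(x)(z_s)=0$. The
non-zero polynomial $\delta(x)$ then has $2r-1$ roots, which is
impossible. So $\Theta$ has no MEP.

\section{Remarks}
\subsection{Linear automata}
An automaton is \emph{linear} if $Q=\K^n$ for a finite field $\K$, and
$\Theta$ is $\K$-linear. Linear automata detect the non-amenability of
groups~\cite{bk,duality}. They can miss it as soon as stabilizers are
non-trivial.

Let $\Lambda$ be any infinite, finitely generated group, let
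$M=\bigoplus_\Lambda\Z/2$ with basis $(u_\lambda)$, and let
$U=\langle u_1\rangle$. The group $\Gamma=(\Z/2)\wr\Lambda$ acts on
$X=X(\Lambda,M,U)$ with stabilizers of order $2$. If $\Lambda$ is
non-amenable, then so are $\Gamma$ and the quasi-isometric graph $X$, and
both theorems fail on $(X,\Gamma)$ by Theorems~\ref{thm:moore}
and~\ref{thm:converse}. Nevertheless:

\begin{prop}\label{prop:linear}
  A linear automaton on this $(X,\Gamma)$, over a field of odd
  characteristic, has GOE if and only if it has MEP.
\end{prop}
The proof uses the decomposition by characters of $M$ that relates
lamplighter groups to percolation clusters in~\cite{lnw}.
\begin{proof}
  Let $\Theta$ be linear of radius $R$. Its transpose $\Theta^*$, for the
  pairing $\sum_x\langle\phi(x),\psi(x)\rangle$ with finitely supported
  $\psi$, is again a linear automaton of radius $R$. The automaton
  $\Theta$ has GOE if and only if some finitely supported $\psi\ne0$ is
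  orthogonal to its image, that is, if and only if $\Theta^*$ has MEP. By
  symmetry, it suffices to show that $\Theta^*$ has MEP if $\Theta$ does.

  Write $M_k=\langle u_\lambda:|\lambda|\le k\rangle$ and
  $X_k=\{(\lambda,A):|\lambda|\le k,\ A\subseteq M_k\}$. Let $\phi\neq0$
  be a finitely supported element of $\ker\Theta$, say supported in
  $X_k$. The group $M_k$ acts by commuting involutions, so we may assume
  that $\phi$ is a common eigenvector for $M_k$. Set
  \[\phi'=\prod_{k<|\lambda|\le k+R}(1-u_\lambda)\cdot\phi.\]
  This is a signed sum of translates of $\phi$ with disjoint supports, so
  it is a non-zero element of $\ker\Theta$. It is an eigenvector for
  $M_{k+R}$, whose character $\chi$ satisfies $\chi(u_\lambda)=-1$ for
  $k<|\lambda|\le k+R$.

  Let $W$ be the $\chi$-eigenspace in the space of configurations
  supported in $X_{k+R}$. Since $u_\lambda$ fixes all vertices over
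  $\lambda$, the elements of $W$ vanish over every $\lambda$ with
  $|\lambda|>k$. By~\eqref{eq:nbhd}, both $\Theta$ and $\Theta^*$
  therefore preserve $W$. Distinct eigenspaces are orthogonal, so the
  pairing is non-degenerate on the finite-dimensional space $W$. As
  $\Theta|_W$ kills $\phi'$, its transpose $\Theta^*|_W$ also has a
  non-trivial kernel.
\end{proof}

\subsection{$G$-sets}\label{ss:gsets}
On a right $G$-set $X$, one considers the automata
$\Theta(\phi)(x)=\theta(g\mapsto\phi(xg))$, with $g$ ranging over a
finite subset of $G$. Suppose that $X$ is non-amenable, so
$\#(FS)\ge h\#F$ for all finite $F$, for some $h>1$ and some finite
symmetric $S\ni1$. Then both theorems fail on $X$.

Indeed the rule of~\S\ref{ss:letters} depends only on the state of a cell
and on the set of states around it, and its analysis used only bounded
degrees and expansion. In the proof of Theorem~\ref{thm:converse}, omit
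the colours, take $\omega=1$, let $i$ range over $S^R$, set
$x_{i,1}(y)=yi$, and sum over pairs $(x,i)$ instead of $(x,y)$. Thus
Theorem~\ref{thm:myhill} has no analogue for right $G$-sets.

\subsection{The class of graphs satisfying Myhill's theorem}
We have not obtained a complete description of this class; the critical
case $p=2r-1$ of Theorem~\ref{thm:threshold} is already left open.

Large stabilizers do not suffice by themselves. On a regular tree of
degree at least $3$, take $Q=\{0,1\}\times\Z/2$. In a configuration
$(c,a)$, call $y$ \emph{special} if it is the only cell of $B(y,2)$ at
which $c=1$. Set $\Theta(c,a)=(c,a')$, where $a'(y)$ is $0$ if $y$ is
special, and is otherwise the sum of $a$ over the neighbours of $y$. This
isotropic automaton has GOE. If $a$ is modified on a finite, non-empty
set, then a modified cell farthest from the origin has two neighbours
that are farther still. At most one of them is special, and the output
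changes at a non-special one. So $\Theta$ has no MEP.

\end{document}
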